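\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{Completeness of the determinant soliton solutions to the vector Hirota and Sasa-Satsuma equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many families of soliton solutions to the coupled Hirota equation have been constructed. We prove that a single determinant formula exhausts them. Consider a solution which is bounded with its derivatives and tends exponentially to a plane wave, up to a constant rotation, in all but finitely many directions of the $(x,t)$-plane. We show that every such solution is a ratio of finite Gram-type determinants. The result holds for any number of components, any signs of the nonlinearities, and zero, nonzero or mixed backgrounds with arbitrary wave numbers. No ansatz and no assumption on the spectrum is made. We also give a necessary and sufficient condition for the determinant solution to be regular. For the Sasa-Satsuma equation, every solution of the above kind is shown to come from a real symmetric Gram matrix.
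\end{abstract}

\maketitle

\section{Introduction}
The envelope of an optical pulse in a Kerr medium obeys the nonlinear Schr\"odinger (NLS) equation. For very short pulses, third-order dispersion and self-steepening have to be added. Hirota \cite{Hirota} found an integrable combination of these effects, which is equivalent to the complex modified Korteweg-de Vries (mKdV) equation. For a field $u=(u_1,\dots,u_m)^T$ with several polarizations, one obtains the vector Hirota equation
\begin{equation}\label{vH}
u_t=u_{xxx}-3\langle u,u\rangle u_x-3\langle u,u_x\rangle u,\qquad
\langle u,v\rangle=u^\dagger Ev,\quad E=\diag(\varepsilon_1,\dots,\varepsilon_m).
\end{equation}
Here the $\varepsilon_j$ are real and nonzero, and $*$ and $\dagger$ denote complex and Hermitian conjugation. The case $m=2$ is the coupled Hirota equation \cite{TP}. For $\rho_j\ge0$ and real $\alpha_j$, equation \eqref{vH} has the plane wave solution
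\begin{equation}\label{pw}
u^0_j=\rho_je^{\i\alpha_jx+w(\i\alpha_j)t},\qquad w(p)=p^3+ap+b,\quad
a=-3\sum_j\varepsilon_j\rho_j^2,\quad b=-3\i\sum_j\varepsilon_j\rho_j^2\alpha_j .
\end{equation}
It describes the three usual boundary conditions.
\begin{enumerate}[i)]
\item If every $\rho_j$ is positive, one finds dark solitons and breathers.
\item If every $\rho_j$ is zero, one finds bright solitons.
\item If only some $\rho_j$ vanish, one finds bright-dark solitons.
\end{enumerate}
For $m=2$, $\varepsilon_1=\varepsilon_2=\varepsilon$ and $u=(v,v^*)^T$, equation \eqref{vH} becomes the Sasa-Satsuma (SS) equation \cite{SS,GHNO}
\begin{equation}\label{ss}
v_t=v_{xxx}-6\varepsilon|v|^2v_x-3\varepsilon v(|v|^2)_x .
\end{equation}

We use the following Lax pair. Put $P=\diag(1,0,\dots,0)$, $\sigma=2P-I$, $J=\diag(1,-E)$ and
\begin{equation}\label{lax}
\begin{gathered}
d\Psi=\Omega\Psi,\qquad \Omega=U\,dx+V\,dt,\qquad U=\lambda P+Q,\qquad Q=\begin{pmatrix}0&u^TE\\u^*&0\end{pmatrix},\\
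V=\lambda^3P+\lambda^2Q+\lambda\sigma(Q_x-Q^2)+Q_{xx}-2Q^3+[Q,Q_x].
\end{gathered}
\end{equation}
The matrix $V$ is the polynomial part of $\lambda^3\Pi$, where $\Pi=P+\Pi_1\lambda^{-1}+\cdots$ is the formal series with $\Pi^2=\Pi$ and $\Pi_x=[U,\Pi]$. This series is unique, because the two equations determine recursively the diagonal and the off-diagonal blocks of its coefficients. The compatibility condition of \eqref{lax} is $Q_t=Q_{xxx}-3Q_xQ^2-3Q^2Q_x$, which is \eqref{vH}. Moreover,
\begin{equation}\label{sym}
\Omega(-\lambda^*)^\dagger J=-J\Omega(\lambda).
\end{equation}

Shi, Liu and Feng \cite{SLF} derived bright-bright, dark-dark and bright-dark $N$-soliton solutions for $m=2$ by the Kadomtsev-Petviashvili (KP) reduction, and reduced the first two families to \eqref{ss}. Shi and Feng \cite{SF} give the three families for every $m$, and these have been applied to the coupled SS and SS-mKdV equations \cite{SCZWF,SF}. Darboux and dressing methods produce further solutions, such as resonant SS solitons \cite{XLL} and the resonant vector breathers of Bo and Wang \cite{BW}; see also \cite{Ts} for vector NLS equations on general plane waves.

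These works construct solutions, and leave open whether other solitons exist. Converse results are known on the zero background: Friederich \cite{Fr} characterized the non-dispersive solutions of the KdV equation and, generically, of the mKdV equation. We know of no such result for \eqref{vH} on a plane wave, where the spectral curve can have $m+1$ sheets and the background can be unstable. To pose the question, we define solitons by their behavior alone. Write $z=(x,t)$.

\begin{definition}\label{pure}
Let $u$ be a smooth solution of \eqref{vH} on $\mathbb R^2$, bounded together with each of its derivatives. We call $u$ a \emph{pure soliton solution} on the background $u^0$ if finitely many rays from the origin cut the plane into open sectors $\Sigma$ with the following property. For each $\Sigma$ there is a constant matrix $T_\Sigma$ with $T_\Sigma^\dagger ET_\Sigma=E$ such that, on every closed subsector,
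\[
|u(z)-T_\Sigma u^0(z)|\le Ce^{-c|z|}
\]
for some $C,c>0$ depending on the subsector.
\end{definition}

The rays are the tracks of the solitons, and $T_\Sigma$ records the changes of phase and polarization across them. Nothing but boundedness is required along the rays. An exponentially localized travelling wave or breather is the case of two rays.

Our main result, Theorem \ref{main}, states that every pure soliton solution is given by one determinant formula. Section \ref{s2} presents the formula, determines when it is regular, and recovers the solutions of \cite{SLF}. Section \ref{s3} proves its completeness. Section \ref{s4} treats the SS equation.

\section{Determinant solution to the vector Hirota equation}\label{s2}
A superscript $0$ marks quantities built from $u^0$. Define
\[
A(\lambda)=\begin{pmatrix}\lambda&\rho^TE\\ \rho&\i\diag(\alpha_j)\end{pmatrix},\qquad
A_z=xA+t\,w(A),\qquad D=\diag\bigl(1,e^{-\i\alpha_jx-w(\i\alpha_j)t}\bigr).
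\]
Then $\det(p-A)=(\mathcal L(p)-\lambda)\prod_j(p-\i\alpha_j)$, where
\[
\mathcal L(p)=p-\sum_j\frac{\varepsilon_j\rho_j^2}{p-\i\alpha_j}.
\]
The matrix $\Phi^0(z,\lambda)=De^{A_z}$ is entire in $\lambda$ and solves $d\Phi^0=\Omega^0\Phi^0$. The $x$-equation is immediate. For the $t$-equation, let $\pi$ be the spectral projection of $A$ for the eigenvalue $p\sim\lambda$, so that $\Pi^0=D\pi D^{-1}$. Since $w$ is the polynomial part of $\mathcal L^3$, we have $w(p)=\lambda^3+O(\lambda^{-1})$. Also $A(I-\pi)=\diag(0,\i\alpha_j)+O(\lambda^{-1})$. Hence the polynomial $Dw(A)D^{-1}+D_tD^{-1}$ equals $\lambda^3\Pi^0+O(\lambda^{-1})$, and so it is $V^0$.

For a column $g(z)$ and a row $h(z)$, set
\[
\omega(g,h)=gh\,dx+(gh_{xx}-g_xh_x+g_{xx}h+a\,gh)\,dt .
\]
For an entire matrix function $F(\lambda)=\sum F_k\lambda^k$, write $F[\Lambda]=\sum F_k\Lambda^k$ and $[\Gamma]F=\sum\Gamma^kF_k$. Note that $F(\lambda)-F[\Lambda]$ is an entire function times $\lambda-\Lambda$.

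\begin{theorem}\label{formula}
Let $N\ge0$. Take an $N\times N$ matrix $\Lambda$, an $(m+1)\times N$ matrix $X_0$ and a Hermitian $N\times N$ matrix $M_0$ with
\begin{equation}\label{lyap}
\Lambda^\dagger M_0+M_0\Lambda=X_0^\dagger JX_0 .
\end{equation}
Let $y,r_1,\dots,r_m$ be the rows of $X(z)=(\Phi^0X_0)[\Lambda]$, and let $M(z)=M_0+\int_0^z\omega(y^\dagger,y)$. Assume that $\det M\not\equiv0$. Then
\begin{equation}\label{sol}
u_j=\frac{g_j}{f},\qquad f=\det M,\qquad g_j=\begin{vmatrix}M&r_j^\dagger\\ y&u_j^0\end{vmatrix}
\end{equation}
solves \eqref{vH} wherever $f\ne0$, and
\begin{equation}\label{logf}
(\log f)_{xx}=\langle u^0,u^0\rangle-\langle u,u\rangle .
\end{equation}
\end{theorem}

The entries of $X$ and $M$ are finite sums of polynomials times exponentials of linear forms in $z$. The construction is Sakhnovich's generalized B\"acklund-Darboux transformation \cite{Sa} applied to the seed $u^0$, and we do not claim it as new. We include a proof because Section \ref{s3} needs the Darboux matrix.

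\subsection{Derivation of the determinant solution}
Put $\Gamma=-\Lambda^\dagger$ and
\begin{equation}\label{G}
\widetilde G(z,\lambda)=I-XM^{-1}(\lambda-\Gamma)^{-1}X^\dagger J .
\end{equation}
We may assume $\det M_0\neq0$, since any point can serve as the base point.

\begin{lemma}\label{entire}
The form $\omega(y^\dagger,y)$ is closed, and $\Lambda^\dagger M+M\Lambda=X^\dagger JX$ for all $z$. Where $f\ne0$,
\begin{equation}\label{Ginv}
\widetilde G^{-1}=I+X(\lambda-\Lambda)^{-1}M^{-1}X^\dagger J,
\end{equation}
and $\widetilde\Phi=\widetilde G(z,\lambda)\Phi^0(z,\lambda)\widetilde G(0,\lambda)^{-1}$ is entire in $\lambda$, with an entire inverse.
\end{lemma}

\begin{proof}
Let $\psi(\lambda)$ be the first row of $\Phi^0(\lambda)$ and $\bar\psi(\mu)$ the first column of $\Phi^0(\mu)^{-1}$. With $A'=A(\mu)$, we have $A-A'=(\lambda-\mu)P$ and $A^3-A'^3=(\lambda-\mu)(PA^2+A'PA+A'^2P)$. Therefore
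\[
d\bigl(\Phi^0(\mu)^{-1}\Phi^0(\lambda)\bigr)=(\lambda-\mu)\,\omega(\bar\psi(\mu),\psi(\lambda)).
\]
So this form is closed, and its primitive $\mathcal K(\mu,\lambda)$ vanishing at $z=0$ is entire and satisfies
\begin{equation}\label{bil}
\Phi^0(\mu)^{-1}\Phi^0(\lambda)=I+(\lambda-\mu)\mathcal K(\mu,\lambda).
\end{equation}
By \eqref{sym}, $X^\dagger J=[\Gamma](X_0^\dagger J(\Phi^0)^{-1})$. Define $\beta(\lambda)=[\Gamma](X_0^\dagger J\mathcal K(\cdot,\lambda))$. Then $(\beta X_0)[\Lambda]$ is a primitive of $\omega(y^\dagger,y)$ and equals $M-M_0$. Substituting $\Gamma$ for $\mu$ in \eqref{bil} gives
\[
X^\dagger J\Phi^0=X_0^\dagger J+(\lambda-\Gamma)\beta .
\]
Multiply by $X_0$ and substitute $\Lambda$ for $\lambda$. With \eqref{lyap}, this gives $X^\dagger JX=M\Lambda-\Gamma M$. This identity implies \eqref{Ginv}, as well as
\[
\det\widetilde G=\frac{\det(\lambda-\Lambda)}{\det(\lambda-\Gamma)},\qquad
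(\lambda-\Gamma)^{-1}X_0^\dagger J\,\widetilde G(0,\lambda)^{-1}=M_0(\lambda-\Lambda)^{-1}M_0^{-1}X_0^\dagger J .
\]
Consequently,
\[
\widetilde\Phi=\Phi^0-XM^{-1}\beta+F(\lambda)(\lambda-\Lambda)^{-1}M_0^{-1}X_0^\dagger J,\qquad
F=\Phi^0X_0-XM^{-1}(\beta X_0+M_0).
\]
Since $F[\Lambda]=X-XM^{-1}M=0$, the matrix $\widetilde\Phi$ is entire. Its determinant is $\det\Phi^0\ne0$.
\end{proof}

By the lemma, $d\widetilde\Phi\,\widetilde\Phi^{-1}=d\widetilde G\,\widetilde G^{-1}+\widetilde G\Omega^0\widetilde G^{-1}$ is entire, so it is the polynomial part of $\widetilde G\Omega^0\widetilde G^{-1}$. Let $G_1=-XM^{-1}X^\dagger J$ be the coefficient of $\lambda^{-1}$ in $\widetilde G$. The $dx$-component is $\lambda P+Q^0+[G_1,P]$. This is the matrix $U$ of the field $u_j=u_j^0-yM^{-1}r_j^\dagger=g_j/f$. The series $\widetilde G\Pi^0\widetilde G^{-1}$ satisfies the equations defining $\Pi$ for this field, so the $dt$-component is $V$. Hence $u$ solves \eqref{vH}.

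Finally, the upper left entry of $G_1$ is $-yM^{-1}y^\dagger=-(\log f)_x$. The upper left entry of $\widetilde G_x=U\widetilde G-\widetilde GU^0$ at order $\lambda^{-1}$ then gives \eqref{logf}. This proves Theorem \ref{formula}.

\subsection{Regularity and dynamics of the determinant solution}
For fixed $t$, let $k_+$ be the largest dimension of a subspace of $\mathbb C^N$ on which $M(x,t)\le0$ for all $x$. Let $k_-$ be the largest dimension of a subspace on which $M(x,t)\ge0$ for all $x$.

\begin{proposition}\label{reg}
The numbers $k_\pm$ do not depend on $t$, and for every $t$,
\[
\sum_{x\in\mathbb R}\dim\ker M(x,t)=N-k_+-k_- .
\]
The solution \eqref{sol} is smooth on $\mathbb R^2$ if and only if $k_++k_-=N$.
\end{proposition}

\begin{proof}
We have $M_x=y^\dagger y\ge0$ and $y_t=w(\partial_x)y$. Suppose that $f(\cdot,t)\equiv0$. On an interval where $M$ has constant rank, a section $v(x)$ of $\ker M$ satisfies $v^\dagger M_xv=0$. Hence $yv=0$ and $Mv_x=0$, so the kernel is constant there. A constant $v\ne0$ in it has $yv\equiv0$ on $\mathbb R^2$, by analyticity and the equation for $y$. Then $Mv\equiv0$, contrary to $f\not\equiv0$.

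By Rellich's theorem, the eigenvalues of $M(\cdot,t)$ can be labelled analytically. They are nondecreasing and none vanishes identically, so each has at most one zero. Those without a zero are the ones negative for all large $x$ and the ones positive for all large $-x$. The sets of subspaces of a given dimension on which $M(x,t)\le0$ are compact and decrease with $x$. So there are exactly $k_+$ eigenvalues of the first kind, and likewise $k_-$ of the second.

The number $k_+$ is determined by the form $M(+\infty,t)$ on the space of $v$ for which $yv$ decays exponentially as $x\to+\infty$. This space is independent of $t$, and so is the form, because $M_t\to0$ on it. The same holds for $k_-$. By \eqref{logf}, every zero of $f(\cdot,t)$ is a double pole of $\langle u,u\rangle$.
\end{proof}

We now write out the solutions made of pure exponentials. Take distinct $p_1,\dots,p_L$ with $p_i^*+p_j\ne0$ for all $i,j$, and put $\xi_i=p_ix+w(p_i)t+\xi_{i0}$. Take constant matrices $B$, $C$ and $K=K^\dagger$, of sizes $L\times N$, $m\times N$ and $N\times N$, such that
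\[
\diag(\mathcal L(p_i))B=B\Lambda,\qquad (u^0)^TEC\equiv0,\qquad \Lambda^\dagger K+K\Lambda=-C^\dagger EC .
\]
With $C_j$ the $j$th row of $C$, the following are data for Theorem \ref{formula} whenever $\det M\not\equiv0$:
\begin{equation}\label{family}
y=(e^{\xi_i})_iB,\qquad r_j=u_j^{0*}\Bigl(\frac{e^{\xi_i}}{p_i-\i\alpha_j}\Bigr)_iB+C_j,\qquad
M=K+B^\dagger\Bigl(\frac{e^{\xi_i^*+\xi_j}}{p_i^*+p_j}\Bigr)_{ij}B .
\end{equation}
The three families of \cite{SLF} have $m=2$ and $B=I$, up to transposing $M$ and rescaling or permuting its rows and columns. The bright-bright solitons have $\rho=0$, and the bright-dark ones have $\rho_1=\alpha_1=0$ and $C_2=0$. The dark-dark ones have $C=0$. There $K_{ij}$ can be nonzero only if $\mathcal L(p_i)^*+\mathcal L(p_j)=0$, which is the constraint imposed in \cite[Theorem 3.1]{SLF}.

For $B=I$, Proposition \ref{reg} reads as follows:
\begin{equation}\label{crit}
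u\text{ is smooth}\iff (K_{ij})_{\Re p_i,\Re p_j>0}\ge0\quad\text{and}\quad(K_{ij})_{\Re p_i,\Re p_j<0}\le0 .
\end{equation}
The next statement confirms that Definition \ref{pure} covers the usual $N$-solitons.

\begin{proposition}\label{arepure}
In \eqref{family}, let all $\Re p_i>0$, $K\ge0$, $\ker K\subset\ker C$ and $\ker K\cap\ker B=0$. Suppose either that $B=I$ and $K>0$, or that the linear parts of the $\Re\xi_i$ are distinct. Then $u$ is a pure soliton solution.
\end{proposition}

\begin{proof}
Write $K=R^\dagger R$ and $C=C'R$, and let $Z(z)$ be the matrix with $R$ stacked above $\diag(e^{\xi_i})B$. Then $M=Z^\dagger(I\oplus\Xi)Z$, where $\Xi=(1/(p_i^*+p_j))>0$. The field $u$ is expressed through $u^0$ and $ZM^{-1}Z^\dagger$. The latter is a smooth function of the column space of $Z$, which moves on a compact Grassmannian under a linear flow. So $u$ and its derivatives are bounded.

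Consider a sector in which the distinct forms among $0$ and the linear parts of the $\Re\xi_i$ are strictly ordered. Put $Z$ in column echelon form for this order; if $B=I$ and $K>0$, use its columns as they are. One sees that the column space converges exponentially on closed subsectors. The limit is the sum of a subspace of the upper block and of some lower coordinate axes, say those with $i\in\mathcal I$. There the Cauchy determinant formula gives
\[
u_j=u_j^0\prod_{i\in\mathcal I}\Bigl(-\frac{p_i-\i\alpha_j}{p_i^*+\i\alpha_j}\Bigr),
\]
and each factor has modulus one.
\end{proof}

For example, take $m=2$, $\varepsilon_j<0$, $\rho_j>0$, $\alpha_1\neq\alpha_2$ and $N=1$. For a typical $\Lambda$ with $\Re\Lambda>0$, let $p_1,p_2,p_3$ be the roots of $\mathcal L(p)=\Lambda$, all of which have $\Re p_i>0$. Then $B=(1,1,1)^T$, $K=0$ and $C=0$ give a resonance with three arms, of the kind studied in \cite{BW}. Outside the family \eqref{family}, Jordan blocks of $\Lambda$ give multiple-pole solutions.

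\section{Completeness of the determinant solution}\label{s3}
\begin{theorem}\label{main}
Let $m\ge1$, and let the $\varepsilon_j\ne0$, $\rho_j\ge0$ and $\alpha_j$ be arbitrary. Let $u$ be a pure soliton solution of \eqref{vH} on the background $u^0$, and let $\Sigma_0$ be any one of its sectors. Then $T_{\Sigma_0}^{-1}u$ is given by \eqref{sol} for some finite $N$ and some data $(\Lambda,X_0,M_0)$, and $f$ has no zeros on $\mathbb R^2$.
\end{theorem}

Thus pure soliton solutions form countably many finite-dimensional families, and each is a ratio of exponential polynomials, as Hirota's method assumes.

Equation \eqref{vH} is invariant under $u\mapsto T_{\Sigma_0}^{-1}u$, so we assume $T_{\Sigma_0}=I$. We study the linear system
\begin{equation}\label{dG}
dG=\Omega G-G\Omega^0 .
\end{equation}
Its solutions are $G=\Phi\,G(0)(\Phi^0)^{-1}$, where $\Phi(z,\lambda)$ is the fundamental solution of \eqref{lax} with $\Phi(0,\lambda)=I$. The plan is to find a solution of subexponential growth in the whole plane, to prove that it is rational in $\lambda$, and to identify it with \eqref{G}.

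\subsection{Growth of the solutions to the Lax pair}
Add rays so that their set is nonempty and symmetric under $z\mapsto-z$. Directions along these rays are called \emph{exceptional}, and all others \emph{regular}. By interpolation on unit discs, the derivatives of $u-T_\Sigma u^0$ also decay exponentially on closed subsectors. Below, $c$ is a decay rate for the derivatives of order at most three on the closed subsector in use.

In a sector $\Sigma$, put $\widehat T=\diag(1,T_\Sigma^*)$ and $H=D^{-1}\widehat T^{-1}GD$. The form $\Omega$ built from $T_\Sigma u^0$ is $\widehat T\Omega^0\widehat T^{-1}$. Hence
\begin{equation}\label{dH}
dH=[dA_z,H]+\mathcal RH,\qquad \mathcal R=O(e^{-c|z|}),
\end{equation}
locally uniformly in $\lambda$. Similarly, for a vector solution $\Psi$ of \eqref{lax}, $\widetilde\Psi=D^{-1}\widehat T^{-1}\Psi$ satisfies $d\widetilde\Psi=(dA_z+\mathcal R)\widetilde\Psi$.

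Let $p_i$ now denote the distinct branches of the eigenvalues of $A(\lambda)$, and $\pi_i$ their spectral projections. They are meromorphic on a compact Riemann surface $\mathcal Y$ covering the $\lambda$-sphere. Each $p_i$ is either a constant $\i\alpha_j$ or a root of $\mathcal L(p)=\lambda$. Put
\[
\ell_i(z)=\Re\bigl(p_ix+w(p_i)t\bigr),\qquad \kappa_{ij}(z)=(p_i-p_j)x+(w(p_i)-w(p_j))t .
\]
Call the pair $(i,j)$ \emph{neutral} if $i=j$ or if both branches are constant. In that case $\Re\kappa_{ij}\equiv0$. For any other pair and any $z\ne0$, the function $\kappa_{ij}(z)$ is nonconstant on $\mathcal Y$. Indeed, a nonconstant branch has a pole over $\lambda=\infty$, and at that point all the other branches are finite.

There is therefore a finite set $\mathcal F\subset\mathbb C$ outside which the following holds. The $p_i$ are distinct, the $p_i$ and $\pi_i$ are locally holomorphic in $\lambda$, and
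\begin{equation}\label{F}
\partial_\lambda\kappa_{ij}(e)\ne0\quad\text{for all non-neutral }(i,j)\text{ and all exceptional }e .
\end{equation}
Call $\lambda\notin\mathcal F$ \emph{generic} if $\Re\kappa_{ij}(e)\ne0$ for all these $(i,j)$ and $e$. Almost every $\lambda$ is generic.

For a nonzero solution $G$ of \eqref{dG}, define its growth exponent by
\[
\chi_G(e)=\limsup_{s\to+\infty}s^{-1}\log|G(se)|,
\]
and define $\chi_\Psi$ in the same way. Since $\Omega$ and $\Omega^0$ are bounded, $\log|G|$ is Lipschitz on $\mathbb R^2$, locally uniformly in $\lambda$. So $\chi_G$ is Lipschitz and positively homogeneous, and so is $\chi_\Psi$. The first lemma collects standard facts on asymptotic integration.

\begin{lemma}\label{ode}
Let $e$ be a regular unit vector.
\begin{enumerate}[(a)]
\item For $\Psi\ne0$, we have $\chi_\Psi(e)=\ell_i(e)$ for some $i$.
\item Let $\lambda_0\in\mathbb C$, and suppose that $\gamma\in\mathbb R$ is not the real part of an eigenvalue of $\ad A_e$ at $\lambda_0$. For $\lambda$ near $\lambda_0$, the solutions with $G(se)=O(e^{\gamma s})$ form a subspace depending holomorphically on $\lambda$. Its dimension is the number of eigenvalues with real part less than $\gamma$. If $e\in\Sigma_0$ and $-c<\gamma<0$, the solutions with $G(se)-I=O(e^{\gamma s})$ form a holomorphic translate of this subspace.
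\item Let $\lambda\notin\mathcal F$ and $\chi_G(e)\le\delta$. If $\Re\kappa_{ij}(e)>\delta-c$, the \emph{coefficient}
\[
S_{ij}=\lim_{s\to+\infty}\pi_ie^{-sA_e}H(se)e^{sA_e}\pi_j
\]
exists and is unchanged when $e$ is varied slightly. It vanishes if $\Re\kappa_{ij}(e)>\chi_G(e)$. For $0<\gamma<c-\delta$,
\begin{equation}\label{exp}
H(se)=\sum_{\Re\kappa_{ij}(e)\ge-\gamma}e^{sA_e}S_{ij}e^{-sA_e}+O(e^{-\gamma s}).
\end{equation}
\item Suppose that $G$ depends holomorphically on $\lambda$ in an open set disjoint from $\mathcal F$, and that $\chi_G(e)\le\delta$ for generic $\lambda$. Then $S_{ij}$ is holomorphic where $\Re\kappa_{ij}(e)>\delta-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Perron's theorem for a constant linear system with a perturbation tending to zero \cite[Chapter IV]{Co}. Part (b) is the usual contraction argument for an exponential dichotomy on a half-line, and the contraction is holomorphic in $\lambda$.

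For (c), equation \eqref{dH} gives
\[
d(\pi_ie^{-A_z}He^{A_z}\pi_j)=\pi_ie^{-A_z}\mathcal RHe^{A_z}\pi_j .
\]
If $\Re\kappa_{ij}(e)>\delta-c$, the right side decays exponentially in a small sector around $e$. Integration along rays and across the sector gives the claims on $S_{ij}$. To get \eqref{exp}, integrate from infinity for the pairs in the sum and from $s=0$ for the others. Jordan blocks contribute only powers of $s$.

For (d), the functions $s^{-1}\log|G(se,\lambda)|$, $s\ge1$, are subharmonic in $\lambda$ and locally uniformly bounded above. The sub-mean-value inequality and dominated convergence give $G(se,\lambda)=O(e^{\delta's})$ locally uniformly, for every $\delta'>\delta$. So the limit in (c) is locally uniform.
\end{proof}

The next lemma is the step that takes the place of inverse scattering.

\begin{lemma}\label{convex}
Let $\lambda$ be generic and $G\ne0$. Then $\chi_G=\max_{(i,j)\in\mathcal I}\Re\kappa_{ij}$ on $\mathbb R^2$, for some nonempty set $\mathcal I$ of pairs.
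\end{lemma}

\begin{proof}
Consider first a vector solution $\Psi\ne0$. By Lemma \ref{ode}(a) and continuity, $\chi_\Psi$ is piecewise linear, with pieces among the $\ell_i$. It has no corner on an exceptional ray, because distinct forms $\ell_i$ take distinct values there.

Let $e$ be regular and $e'$ small. On the segment from $s(e-e')$ to $s(e+e')$, the perturbation $\mathcal R$ is $O(e^{-cs/2})$, while $e^{\pm sA_{e'}}=O(e^{C|e'|s})$. For small enough $e'$, Duhamel's formula therefore gives
\[
|\widetilde\Psi(se\pm se')|=(1+o(1))\,|e^{\pm sA_{e'}}v|,\qquad v=\widetilde\Psi(se).
\]
Looking at the largest component $\pi_iv$, we find $|v|^2\le Cs^{2m}|e^{sA_{e'}}v|\,|e^{-sA_{e'}}v|$. Hence $2\chi_\Psi(e)\le\chi_\Psi(e+e')+\chi_\Psi(e-e')$. All corners of $\chi_\Psi$ are thus convex, and $\chi_\Psi$ is the maximum of its pieces.

Now choose a basis $v_k$ of $\mathbb C^{m+1}$ with $v_k$ in the range of $\pi_{j(k)}$. Up to powers of $|z|$, the solution $\Psi^0_k=\Phi^0v_k$ is bounded by $e^{\ell_{j(k)}}$ and its dual row by $e^{-\ell_{j(k)}}$. Each $G\Psi_k^0$ solves \eqref{lax}. It follows that $\chi_G=\max_k(\chi_{G\Psi^0_k}-\ell_{j(k)})$, taken over the $k$ with $G\Psi_k^0\ne0$.
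\end{proof}

Call $G$ \emph{tame} if $G=0$ or $\chi_G\le0$. By Lemma \ref{convex}, for generic $\lambda$ a nonzero tame solution has $\chi_G\equiv0$. Hence
\begin{equation}\label{uniq}
\text{for generic $\lambda$, a tame solution that decays exponentially along one ray is zero.}
\end{equation}
The neutral coefficients of a tame solution are constant in each sector, by Lemma \ref{ode}(c). Call it \emph{normalized} if in $\Sigma_0$ they equal $\delta_{ij}\pi_i$, the coefficients of $I$. For generic $\lambda$ there is at most one normalized tame solution. Indeed, by \eqref{exp}, the difference of two of them decays exponentially along any ray in $\Sigma_0$ on which no non-neutral $\Re\kappa_{ij}$ vanishes.

\subsection{Derivation of a rational Darboux matrix}
We shall use the following construction twice. It is a weighted form of the one of Beals and Coifman \cite{BC}. Let $\lambda_0\in\mathbb C$, let $e\in\Sigma_0$ be a unit vector, and let $0<\gamma<c$, where $-\gamma$ is not the real part of an eigenvalue of $\ad A_e$ at $\lambda_0$. Impose
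\begin{equation}\label{bvp}
G(se)-I=O(e^{-\gamma s}),\qquad G(-se)=O(e^{\gamma s})\qquad(s\to+\infty).
\end{equation}
By Lemma \ref{ode}(b), these conditions define holomorphic affine spaces of complementary dimensions. For generic $\lambda$ near $\lambda_0$ the spaces are transversal. Otherwise some $G\ne0$ would have $\chi_G(e)\le-\gamma$ and $\chi_G(-e)\le\gamma$, and Lemma \ref{convex} would force $\Re\kappa_{ij}(e)=-\gamma$ for some pair. Thus \eqref{bvp} has a unique solution for generic $\lambda$ near $\lambda_0$. By Cramer's rule, this solution is meromorphic near $\lambda_0$.

\begin{lemma}\label{exist}
There is a solution $G(z,\lambda)$ of \eqref{dG}, meromorphic on $\mathbb C\setminus\mathcal F$, which is tame and normalized for every generic $\lambda$.
\end{lemma}

\begin{proof}
By uniqueness, it suffices to work near one point $\lambda_0\notin\mathcal F$. Call a pair \emph{central} if the form $\Re\kappa_{ij}$ vanishes identically at $\lambda_0$. Call a regular unit vector $e$ \emph{admissible} if $\Re\kappa_{ij}(e)\ne0$ at $\lambda_0$ for all non-central pairs. All but finitely many unit vectors are admissible.

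Choose an admissible $e\in\Sigma_0$, and take $\gamma$ smaller than all these numbers $|\Re\kappa_{ij}(e)|$. Let $G$ solve \eqref{bvp}. For generic $\lambda$ near $\lambda_0$, the pairs in Lemma \ref{convex} satisfy $-\gamma\le\Re\kappa_{ij}(e)\le0$, so they are central. Hence
\begin{equation}\label{lip}
|\chi_G(e')-\chi_G(e'')|\le C|\lambda-\lambda_0|\,|e'-e''|\qquad\text{for all }e',e''\in\mathbb R^2,
\end{equation}
with a fixed constant $C$. By Lemma \ref{ode}(c) and (d), in each sector the central coefficients $S_{ij}$ are germs of meromorphic functions at $\lambda_0$, independent of the direction.

We claim that in every sector the non-neutral central coefficients vanish. In $\Sigma_0$ this follows from \eqref{bvp}. Suppose that it holds in a sector $\Sigma$. Then \eqref{lip} and \eqref{exp} give
\begin{equation}\label{neg}
\chi_G(e_-)\le0\quad\text{for each admissible }e_-\in\Sigma\text{ and all generic $\lambda$ close enough to }\lambda_0 .
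\end{equation}
Let $\Sigma'$ be the next sector, and $e_*$ the exceptional unit vector between $\Sigma$ and $\Sigma'$. Assume that $S_{ij}\not\equiv0$ in $\Sigma'$ for a non-neutral central pair, and take a unit vector $e_+\in\Sigma'$. Then, for a dense set of $\lambda$ near $\lambda_0$,
\[
\Re\kappa_{ij}(e_+)\le\chi_G(e_+)\le C|\lambda-\lambda_0|\,|e_+-e_-| .
\]
The left side vanishes at $\lambda_0$, so $|\partial_\lambda\kappa_{ij}(e_+)|\le C|e_+-e_-|$ at $\lambda_0$. Letting $e_\pm\to e_*$ contradicts \eqref{F}. The claim follows by going around the origin.

Now apply \eqref{neg} to finitely many admissible vectors that positively span the plane. Since $\chi_G$ is convex, $G$ is tame for generic $\lambda$ near $\lambda_0$. It is normalized by \eqref{bvp}.
\end{proof}

From now on $G$ is this solution. Fix a unit vector $e_0=(x_0,t_0)\in\Sigma_0$, and a rate $c$ valid on a closed subsector around it.

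\begin{lemma}\label{rate}
For generic $\lambda$ and every $\gamma<c$, we have $G(se_0)-I=O(e^{-\gamma s})$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Fix a non-neutral pair, and regard $\kappa=\kappa_{ij}(e_0)$ as a nonconstant meromorphic function on $\mathcal Y$. Remove from $\mathcal Y$ the closed countable set lying over $\mathcal F$, $\infty$ and the poles of $G$. By Lemma \ref{ode}(c) and (d), $S_{ij}$ is holomorphic on what remains of $\{\Re\kappa>-c\}$, and it vanishes where $\Re\kappa>0$.

The function $\kappa$ maps each component of $\{\Re\kappa>-c\}$ properly onto the half-plane. So each component contains points with $\Re\kappa>0$. It stays connected after the removal, and hence $S_{ij}\equiv0$. Only the neutral terms remain in \eqref{exp}, and they add up to $I$.
\end{proof}

\begin{lemma}\label{rational}
For every $z$, the matrix $G(z,\lambda)$ is rational in $\lambda$. It satisfies $G(z,\infty)=I$ and $G(z,-\lambda^*)^\dagger JG(z,\lambda)=J$.
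\end{lemma}

\begin{proof}
Let $\lambda_0\in\mathcal F$, and use \eqref{bvp} with $e=e_0$. By Lemma \ref{rate} and tameness, $G$ is the solution of \eqref{bvp} for generic $\lambda$ near $\lambda_0$. So $G$ is meromorphic on $\mathbb C$.

For large $\lambda$, put $\widetilde V=\lambda^{-3}V$ and $W=\widetilde VP+(I-\widetilde V)(I-P)=I+O(\lambda^{-1})$. Since $\Pi^2=\Pi$, we have $\widetilde VW-WP=(\widetilde V^2-\widetilde V)\sigma=O(\lambda^{-4})$. Also $U=\lambda\widetilde V+O(\lambda^{-1})$. Therefore
\[
W^{-1}\Omega W-W^{-1}dW=(\lambda\,dx+\lambda^3dt)P+\mathcal E,\qquad \mathcal E=O(\lambda^{-1}),
\]
uniformly on $\mathbb R^2$. Along the line $z+se_0$, the matrix $\Theta=W^{-1}GW^0-I$ satisfies
\begin{equation}\label{theta}
\Theta'-\vartheta[P,\Theta]=\mathcal E\Theta-\Theta\mathcal E^0+(\mathcal E-\mathcal E^0),\qquad \vartheta=\lambda x_0+\lambda^3t_0,
\end{equation}
where the one-forms are evaluated on $e_0$.

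Let $\|\Theta\|=\sup_{s\in\mathbb R}e^{\gamma s}\max_{k,l}|\Theta_{kl}(s)|$. Choose $\gamma\in\{c/3,2c/3\}$ at distance at least $c/6$ from $|\Re\vartheta|$. In this norm, the operator on the left of \eqref{theta} has an inverse of norm at most $6/c$, and $\|\mathcal E-\mathcal E^0\|=O(\lambda^{-1})$.

For generic $\lambda$, the norm $\|\Theta\|$ is finite. At $s=-\infty$ this follows from tameness. At $s=+\infty$ it follows from Lemma \ref{rate}, carried to the parallel line by Gronwall's inequality. Hence $\|\Theta\|\le C|\lambda|^{-1}(\|\Theta\|+1)$, with $C$ independent of $\lambda$. This gives $G(z,\lambda)=I+O(\lambda^{-1})$ for large generic $\lambda$, and so for all large $\lambda$. Thus $G$ is rational.

Finally, by \eqref{sym}, the matrix $J^{-1}G(-\lambda^*)^\dagger JG(\lambda)-I$ solves \eqref{dG} with $\Omega=\Omega^0$. For almost every $\lambda$ it is tame and decays exponentially along $e_0$. It vanishes by \eqref{uniq}, applied to the solution $u^0$.
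\end{proof}

\subsection{Recovery of the determinant}
We use two facts from realization theory \cite{BGK}. A rational matrix function equal to $I$ at infinity has a realization $I+X_0(\lambda-\Lambda)^{-1}Y$ of minimal size $N$, and for it $\bigcap_k\ker X_0\Lambda^k=0$. Any two minimal realizations are related by a unique similarity. The next step is the argument of Alpay and Gohberg \cite{AG} for $J$-unitary functions.

Take a minimal realization $G(0,\lambda)^{-1}=I+X_0(\lambda-\Lambda)^{-1}Y$. Direct inversion and Lemma \ref{rational} give two minimal realizations of $G(0,\lambda)$:
\[
I-X_0(\lambda-\Lambda+YX_0)^{-1}Y=I-J^{-1}Y^\dagger(\lambda+\Lambda^\dagger)^{-1}X_0^\dagger J .
\]
So there is a unique invertible $M_0$ with
\begin{equation}\label{sim}
M_0Y=X_0^\dagger J,\qquad Y^\dagger M_0=JX_0,\qquad \Lambda^\dagger M_0+M_0\Lambda=X_0^\dagger JX_0 .
\end{equation}
The matrix $M_0^\dagger$ satisfies the same relations, so $M_0$ is Hermitian. Apply Theorem \ref{formula} to these data. Then $\widetilde G(0,\lambda)=G(0,\lambda)$.

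Let $\mathcal O$ be the component of $\{f\ne0\}$ containing the origin. On $\mathcal O$, the matrix $\widetilde GG^{-1}=\widetilde\Phi\Phi^{-1}$ is entire by Lemma \ref{entire}, and it tends to $I$ as $\lambda\to\infty$. Hence $\widetilde G=G$. The $\lambda^0$-term of the $x$-part of \eqref{dG} is $Q=Q^0+[G_1,P]$, so $u$ is given by \eqref{sol} on $\mathcal O$.

It remains to show that $\mathcal O=\mathbb R^2$. First, $\bigcap_k\ker X(z)\Lambda^k=0$ for every $z$. Indeed, for $v$ in this intersection, $\Phi^0X_0(\lambda-\Lambda)^{-1}v$ is entire. Then $X_0(\lambda-\Lambda)^{-1}v$ is entire and vanishes at infinity, so $v=0$.

Suppose that $z\in\mathcal O$ tends to a boundary point. The matrix $G^{-1}=\Phi^0G(0,\lambda)^{-1}\Phi^{-1}$ stays bounded on a fixed large circle in $\lambda$. By \eqref{Ginv}, each $X\Lambda^kM^{-1}X^\dagger$ stays bounded, and hence so does $M^{-1}X^\dagger$. The identity
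\[
M^{-1}\Lambda^\dagger=-\Lambda M^{-1}+M^{-1}X^\dagger JXM^{-1}
\]
shows by induction that each $M^{-1}(\Lambda^\dagger)^kX^\dagger$ stays bounded. The columns of the matrices $(\Lambda^\dagger)^kX^\dagger$ span $\mathbb C^N$ at the boundary point, so $M^{-1}$ stays bounded. This contradicts $f\to0$ and completes the proof of Theorem \ref{main}.

\section{Soliton solutions to the Sasa-Satsuma equation}\label{s4}
Let $\mathcal C$ be a symmetric permutation matrix that commutes with $E$, and suppose that $(u^0)^*=\mathcal Cu^0$. Put $\widehat{\mathcal C}=\diag(1,\mathcal C)$. The reduction $u^*=\mathcal Cu$ gives the SS equation \eqref{ss} when $m=2$ and $\mathcal C$ is the transposition. With $m=3$ and $m=4$, it gives the SS-mKdV and coupled SS equations of \cite{SF,SCZWF}. Call the data of Theorem \ref{formula} \emph{real} if $\Lambda$ and $M_0$ are real and $X_0^*=\widehat{\mathcal C}X_0$.

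\begin{theorem}\label{ssthm}
Real data give a real row $y$, a real symmetric matrix $M$, and a solution with $u^*=\mathcal Cu$. Conversely, every pure soliton solution with $u^*=\mathcal Cu$ and $T_{\Sigma_0}=I$ is given by real data.

In particular, let $v$ be a solution of \eqref{ss} that is bounded with its derivatives. Suppose that, off finitely many rays, $v$ tends exponentially to constant phase multiples of
\[
v^0=\rho e^{\i(\alpha x-(\alpha^3+6\varepsilon\alpha\rho^2)t)},\qquad \rho\ge0,
\]
in the sense of Definition \ref{pure}. Then, up to a constant phase, $v=v^0-yM^{-1}r_1^\dagger$, with $\Lambda$, $y$ and $M$ real.
\end{theorem}

\begin{proof}
If $u^*=\mathcal Cu$, then $\Omega(\lambda^*)^*=\widehat{\mathcal C}\Omega(\lambda)\widehat{\mathcal C}$. This applies in particular to $\Omega^0$, and hence to $\Phi^0$. For real data it gives $X^*=\widehat{\mathcal C}X$. So $y$ and $M$ are real and $u^*=\mathcal Cu$.

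Conversely, let $u$ be pure with $u^*=\mathcal Cu$. The matrix $\widehat{\mathcal C}G(\lambda^*)^*\widehat{\mathcal C}-G(\lambda)$ solves \eqref{dG}. For almost every $\lambda$ it is tame and decays exponentially along $e_0$, so it vanishes by \eqref{uniq}.

In a basis of vectors $n$ with $n^*=\widehat{\mathcal C}n$, the function $G(0,\lambda)^{-1}$ therefore has real coefficients, and so it has a real minimal realization. In the original basis this means that $\Lambda$ is real, $X_0^*=\widehat{\mathcal C}X_0$ and $Y^*=Y\widehat{\mathcal C}$. Then $M_0^*$ also satisfies \eqref{sim}, and $M_0$ is real by uniqueness. The last statement is the case $u=(v,v^*)^T$.
\end{proof}

The criterion \eqref{crit} also applies to the second-order dark solutions of \eqref{ss} with real $p_1\ne p_2$ in \cite[Section 6.1]{SLF}. There $K$ is a nonzero antidiagonal $2\times2$ matrix, so the solution is smooth exactly when $p_1p_2<0$. The case $p_1p_2>0$, listed there among the dark solitons, has a real pole at every time.

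\section{Conclusion}
We have proved that every pure soliton solution of the vector Hirota equation is a finite determinant of the form \eqref{sol}, for all signs of the nonlinearities and all plane wave backgrounds \eqref{pw}. The bright, dark and bright-dark solitons obtained by the KP reduction are special cases. Any other exponentially localized travelling wave, breather, resonance or collision in the sense of Definition \ref{pure} is contained in the same formula. The same holds for the SS equation with real data. Proposition \ref{reg} decides exactly which determinants are regular.

Two questions are not settled here. Solutions that approach the background only algebraically, such as rogue waves, lie outside Definition \ref{pure}. Also, the formula \eqref{sol} produces some smooth solutions that are not pure, and Proposition \ref{arepure} gives only a sufficient condition on the data for purity.

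\end{document}
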